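# The cut distance between a graphon and its sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klopp and Verzelen found the worst-case cut distance between a $k$-step graphon and its $n$-vertex sample. We determine the expected distance for every individual graphon, up to logarithmic factors and the usual edge-noise term. The upper bound is a chaining inequality. It is minimax optimal, up to absolute constants, on every class defined by step-function approximation errors. We also answer two questions of Klopp and Verzelen on unbounded graphons.

## 1. Introduction

A *kernel* is a symmetric integrable function on the square of a probability space, by default $[0,1]$. A *graphon* is a kernel with values in $[0,1]$. Matrices are viewed as kernels on $[n]$ with the uniform measure. Put
$$\|W\|_\square=\sup_{S,T}\Big|\int_{S\times T}W\Big|.$$
The cut distance $\delta_\square(W,W')$ is the infimum, over couplings of the two spaces, of the cut norm of $W(x,y)-W'(x',y')$. It agrees with the definition by measure-preserving bijections of $[0,1]$ and satisfies the triangle inequality [7].

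Given i.i.d. points $\xi_1,\dots,\xi_n$, let $H_n(W)$ be the matrix $(W(\xi_i,\xi_l))$ with its diagonal set to zero. For a graphon $f$, let $G_n(f)$ be the graph with conditionally independent edges of probabilities $H_n(f)$. The sparse model is $f=\rho W$. The model of an unbounded $W_0\ge0$ is $f=\min(\rho W_0,1)$.

The minimax risk of a class $\mathcal C$ is
$$R_n(\mathcal C)=\inf_{\hat f}\sup_{f\in\mathcal C}\mathbb E\,\delta_\square(\hat f,f),$$
where $\hat f$ is computed from $G_n(f)$. Constants in $\lesssim$ and $\asymp$ are absolute unless a subscript says otherwise.

### Previous results

The second sampling lemma of Borgs, Chayes, Lovász, Sós and Vesztergombi [3] gives $\mathbb E\delta_\square(G_n(W),W)\lesssim(\log n)^{-1/2}$ for all graphons.

The best refinement I know of is due to Klopp and Verzelen [8]. For $2\le k\le n$ and $1/n\le\rho\le1$,
$$R_n(\{\rho W: W\text{ a $k$-step graphon}\})\asymp \rho\sqrt{\frac{k}{n\log k}}+\sqrt{\frac\rho n},\tag{1}$$
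and the observed graph attains this rate.

For unbounded $W_0$ with $\|W_0\|_1=1$, they improve on [2] with two bounds [8, §4.3]:

- a $k$-step bias in $L^2$, plus $\rho\|W_0\|_2\sqrt{k/n}+\sqrt{\rho/n}$;
- a bias in $L^1$ for steps of measure at least $\mu/k$, plus $\rho\sqrt{k/(\mu n)}+\sqrt{\rho/n}$.

They conjecture that a factor $(\log k)^{-1/2}$ can be gained in these bounds. They also ask whether the bias can be measured in cut distance.

For $W\in L^p$ with $p>2$, Fekete and Kunszenti-Kovács [6] prove that $\delta_\square(H_n(W),W)=O((\log n)^{-1/2+1/(2p)})$ with high probability.

### New results

Define
$$e_m(W)=\inf\{\|W-U\|_\square:\ U\text{ is a step kernel whose steps all have measure}\ge1/m\}.$$
**All sums over $m$ run over the powers of two $1,2,4,\dots$** Set
$$\Gamma_n(W)=\sum_{m\le n}\sqrt{m/n}\;e_m(W).$$

**Theorem 1 (chaining).** For every kernel $W\in L^2$ and every graphon $f$,
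$$\mathbb E\delta_\square(H_n(W),W)\lesssim\Gamma_n(W)+\frac{\|W\|_2}{\sqrt n},\qquad 
\mathbb E\delta_\square(G_n(f),f)\lesssim\Gamma_n(f)+\sqrt{\frac{\|f\|_1}{n}}.$$

**Theorem 2 (the rate for every graphon).** Let $W$ be any graphon, $n\ge2$ and $0<\rho\le1$. Put
$$M=\sqrt{\rho/n}+\rho\max_{1\le m\le n}\sqrt{m/n}\;e_m(W).$$
Then
$$\frac{M}{(\log n)^{9/2}}\ \lesssim\ \mathbb E\delta_\square(G_n(\rho W),\rho W)+\sqrt{\rho/n}\ \lesssim\ M\log n .$$

**Theorem 3 (exact minimax rates).** Let $a_1\ge a_2\ge\dots\ge0$ be arbitrary. Let $\mathcal A$ be the class of graphons with $e_{2^j}(W)\le a_j$ for all $j\ge1$. For $n\ge2$ and $1/n\le\rho\le1$,
$$R_n(\rho\mathcal A)\asymp\sqrt{\frac\rho n}+\rho\sum_{1\le j\le\log_2n}\sqrt{\frac{2^j}n}\,\min(a_j,j^{-1/2}).$$
The observed graph attains this rate.

For example, take $\rho=1$ and $a_j=2^{-\alpha j}$. Combining (1) with the sampling bound of [13] and optimizing over $k$ gives only $(n\log n)^{-\alpha/(2\alpha+1)}$. The true rate is polynomially faster:

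| | $\alpha<1/2$ | $\alpha=1/2$ | $\alpha>1/2$ |
|---|---|---|---|
| minimax rate | $n^{-\alpha}$ | $n^{-1/2}\log n$ | $n^{-1/2}$ |

The case $\alpha=1/2$ shows that the factor $\log n$ in Theorem 2 is necessary. I do not claim that the exponent $9/2$ is optimal.

**Theorem 4 (step graphons).**

(a) For every graphon $f$ and all $n,k\ge2$,
$$\mathbb E\delta_\square(G_n(f),f)\lesssim\inf_{U\ k\text{-step}}\delta_\square(f,U)+\|f\|_2\sqrt{\frac k{n\log k}}+\sqrt{\frac{\|f\|_1}n}.$$

(b) Let $1<p<2$, $2\le k\le n$ and $1/n\le\rho\le1$. The class of $k$-step graphons with $\|f\|_p\le\rho$ has minimax risk
$$\asymp_p\ \sqrt{\frac\rho n}+\rho\sqrt{\frac k{n\log k}}\,\max\Big(\frac kn,\rho^p\Big)^{1/2-1/p}.$$
The observed graph attains this rate.

(c) There are arbitrarily large $k$, with associated $\rho\asymp k^{-1/3}$, such that the following holds for all $n\ge4k$. The class of $k$-step graphons with $\|f\|_1=\rho$ and all steps of measure at least $1/(4k)$ has minimax risk $\gtrsim\rho\sqrt{k/n}$.

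Part (a) contains the upper bound in (1), proves the conjecture of [8] in the $L^2$ case, and gives the requested cut-distance bias. Part (c) disproves the conjecture in the balanced $L^1$ case, since there $\sqrt{\rho/n}\asymp k^{-1/3}\rho\sqrt{k/n}$.

**Corollary 5.** For $1<p<\infty$, $n\ge2$ and every kernel $W\in L^p$,
$$\delta_\square(H_n(W),W)\lesssim_p\|W\|_p/\sqrt{\log n},$$
both in expectation and with probability at least $1-n^{-(p-1)/2+o(1)}$.

This improves both the exponent and the range of $p$ in [6]. The exponent is optimal by (1) with $k=n$.

Multiscale transport goes back to Dudley [5]. Boedihardjo [1] characterized the expected $1$-Wasserstein error of an empirical measure through quantization errors, up to logarithms. Theorems 1 and 2 are cut-distance analogues of that result. Two further difficulties arise here. One coupling must work for all cuts simultaneously, and a lower bound must hold against all relabelings.

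## 2. Tools

Write $(V,\mu)$ for a kernel $V$ on a space with measure $\mu$, and $Vg(x)=\int V(x,y)g(y)\,d\mu(y)$. For a function $R$ on a product of two probability spaces, let
$$\|R\|_*=\sup_{|u|,|v|\le1}\iint R(x,y)u(x)v(y).$$
Then $\|R\|_\square\le\|R\|_*\le4\|R\|_\square$.

Averaging over a partition in either variable contracts these two norms and all $L^p$ norms. Hence, if $U$ is a step kernel on a partition $P$, the block average $W_P$ satisfies
$$\|W-W_P\|_\square\le2\|W-U\|_\square.\tag{2}$$
Each $e_m$ is $1$-Lipschitz for $\delta_\square$, so $\Gamma_n$ is $4$-Lipschitz.

Grothendieck's inequality [11] states that, for Hilbert-valued $u,v$ on finite spaces,
$$\iint R(x,y)\langle u(x),v(y)\rangle\le2\|R\|_*\max_x|u(x)|\max_y|v(y)|.\tag{3}$$

The first part of the next lemma is a version of a theorem of Rudelson and Vershynin [13]. The second part is standard.

**Lemma 6.** For a kernel $R\in L^2$ and a graphon $f$,
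$$\mathbb E\|H_n(R)\|_*\lesssim\|R\|_*+\|R\|_2/\sqrt n,\qquad \mathbb E\|G_n(f)-H_n(f)\|_*\lesssim\sqrt{\|f\|_1/n}.$$

*Proof.* Let $Z_1,\dots,Z_n$ be independent random elements of $L^2$ of a probability space. Symmetrization and the contraction principle [10] give
$$\mathbb E\sup_{|v|\le1}\sum_i|\langle Z_i,v\rangle|\le\sup_{|v|\le1}\sum_i\mathbb E|\langle Z_i,v\rangle|+2\,\mathbb E\Big\|\sum_i\varepsilon_iZ_i\Big\|_1,\tag{4}$$
where the $\varepsilon_i$ are independent random signs. The last term is at most $2(\sum_i\mathbb E\|Z_i\|_2^2)^{1/2}$.

A matrix $B$ with zero diagonal equals $4\,\mathbb E_I[B1_{I\times I^c}]$, where $I\subset[n]$ is uniformly random. It therefore suffices to bound $B1_{I\times I^c}$ for fixed $I$.

For $B=H_n(R)$, this is distributed as a submatrix of $(R(\xi_i,\zeta_l))$, where $\zeta$ is an independent sample. Applying (4) to the rows and then to the columns gives the bound $\|R\|_*+4\|R\|_2/\sqrt n$.

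For $B=G_n(f)-H_n(f)$, condition on $\xi$. The entries in $I\times I^c$ are independent and centered, with variances at most $f(\xi_i,\xi_l)$. So (4) gives the bound $3\sqrt{\|H_n(f)\|_1/n}$. Now average over $\xi$. ∎

## 3. Proof of Theorem 1

We use a convex relaxation of $e_m$. Let $(V,\lambda)$ be a kernel on a finite set $T$, with $\lambda>0$. Let $\Pi_m$ be the set of couplings $\pi$ of $\lambda$ with itself that satisfy $\pi(x,x')\le m\lambda(x)\lambda(x')$. Put
$$t_m(V)=\min_{\pi\in\Pi_m}\max_{|g|\le1}\int|Vg(x)-Vg(x')|\,d\pi(x,x').$$
If all cells of a partition $P$ have measure at least $1/m$, resampling a point within its cell gives an element of $\Pi_m$. Thus
$$t_m(V)\le2\|V-U\|_*\quad\text{for every step kernel $U$ on $P$.}\tag{5}$$

**Proposition 7.** $\displaystyle\mathbb E\delta_\square(H_n(V),V)\lesssim\sum_{m\le n}\sqrt{m/n}\;t_m(V)+\|V\|_2/\sqrt n$.

*Proof.* Let $J=\lfloor\log_2n\rfloor$. For $0\le j\le J$, let $\pi_j$ attain $t_{2^j}$, and define the Markov matrix $Q_j(x,x')=\pi_j(x,x')/\lambda(x)$. It satisfies $\lambda Q_j=\lambda$ and $Q_j(x,x')\le2^j\lambda(x')$.

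Let $\mu_{J+1}$ be the empirical measure of the sample, and set $\mu_j=\mu_{j+1}Q_j$. Since $\Pi_1=\{\lambda\otimes\lambda\}$, we have $\mu_0=\lambda$. For $j\le J$, the density $g_j(x)=\mu_j(x)/\lambda(x)$ is an average of $n$ i.i.d. variables in $[0,2^j]$ with mean $1$. Hence, for every $x$,
$$\mathbb E(g_j(x)-1)^2\le2^j/n,\qquad\mathbb Eg_j(x)^2\le2.\tag{6}$$

*From $\mu_{j+1}$ to $\mu_j$, for $j<J$.* The marginals of $\pi_j$ agree, so
$$\mu_{j+1}-\mu_j=\sum_{x,x'}(g_{j+1}(x)-1)\,\pi_j(x,x')\,(\delta_x-\delta_{x'}).$$
Regard the coefficients as a flow. Reverse the edges with negative flow, and decompose the result into cycles and paths from sources to sinks. Couple the endpoints of each path, and leave the common mass $\min(\mu_{j+1},\mu_j)$ in place. This gives a coupling $\gamma$ of $\mu_{j+1}$ and $\mu_j$ such that, for all functions $\phi$ simultaneously,
$$\int|\phi(x)-\phi(x')|\,d\gamma\le\int|g_{j+1}(x)-1|\,|\phi(x)-\phi(x')|\,d\pi_j.\tag{7}$$

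Let $R_j((x,x'),y)=V(x,y)-V(x',y)$ on $(T^2,\pi_j)\times(T,\lambda)$. Then $\|R_j\|_*=t_{2^j}$. Split
$$V(x,y)-V(x',y')=[V(x,y)-V(x',y)]+[V(x',y)-V(x',y')].$$
Integrating the first bracket against a test function of $(y,y')$ gives $\phi(x)-\phi(x')$, where $\phi=V(g_{j+1}v)$ and $|v|\le1$. The second bracket is symmetric, with $g_j$ in place of $g_{j+1}$. By (7),
$$\delta_\square((V,\mu_{j+1}),(V,\mu_j))\le\sum_{i\in\{j,j+1\}}\max_{|u|,|v|\le1}\iint R_j\cdot\big[(g_{j+1}(x)-1)u(x,x')\big]\big[g_i(y)v(y)\big]\,d\pi_j\,d\lambda .$$

The maximizers $u,v$ depend on the sample. However, the two bracketed factors are vectors in the Hilbert space $L^2(\mathbb P)$, their norms are bounded by (6), and the expectation of their product is their inner product. So (3) gives
$$\mathbb E\delta_\square((V,\mu_{j+1}),(V,\mu_j))\le8\sqrt{2^j/n}\;t_{2^j}.$$

*From $H_n(V)$ to $\mu_J$.* Couple $[n]$ with $(T,\mu_J)$ by giving $(i,x')$ mass $Q_J(\xi_i,x')/n$. Draw $\xi_i'\sim Q_J(\xi_i,\cdot)$ conditionally independently, so that the pairs $(\xi_i,\xi_i')$ are i.i.d. with law $\pi_J$. On $(T^2,\pi_J)$, the kernel
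$$R((x,x'),(y,y'))=V(x,y)-V(x',y')$$
satisfies $\|R\|_*\le2t_{2^J}$ and $\|R\|_2\le2\|V\|_2$.

Fix $\xi$ and test functions $u,v$ on the coupling. The pairs of distinct indices contribute
$$\frac1{n^2}\sum_{i\ne l}\mathbb E\big[(V(\xi_i,\xi_l)-V(\xi_i',\xi_l'))\,u(i,\xi_i')\,v(l,\xi_l')\mid\xi\big]\le\mathbb E\big[\|H_n(R)\|_*\mid\xi\big].$$
By Lemma 6, the right side has mean $\lesssim t_{2^J}+\|V\|_2/\sqrt n$.

The pairs of equal indices contribute at most $n^{-1}\int|V|\,dq$ in expectation, where
$$q(x',y')=\sum_x\lambda(x)Q_J(x,x')Q_J(x,y')\le n\lambda(x')\lambda(y').$$
Since $q$ is a probability measure, Cauchy–Schwarz bounds this by $\|V\|_2/\sqrt n$. Summing along the chain completes the proof. ∎

*Proof of Theorem 1.* Fix $\eta>0$. By (2), there are partitions $P_0,\dots,P_J$ such that the cells of $P_j$ have measure at least $2^{-j}$ and
$$\|W-W_{P_j}\|_\square\le2e_{2^j}(W)+\eta.$$
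View $V=W_{P_J}$ as a kernel on the non-null cells of their common refinement. By (5), $t_{2^j}(V)\lesssim e_{2^j}(W)+\eta$. Moreover,
$$\delta_\square(H_n(W),W)\le\|H_n(W-V)\|_\square+\delta_\square(H_n(V),V)+\|V-W\|_\square.$$
Apply Lemma 6 and Proposition 7, and let $\eta\to0$. The bound for $G_n(f)$ follows from Lemma 6 and $\|f\|_2^2\le\|f\|_1$. ∎

## 4. Proof of Theorem 2

**Proposition 8.** Let $n\ge2$, and let $V:[n]^2\to[0,1]$ be symmetric with zero diagonal. Put $\Delta_0=\mathbb E\delta_\square(H_n(V),V)+n^{-1/2}$. Then, for $1\le m\le n$,
$$\sqrt{m/n}\;t_m(V)\lesssim(\log n)^{7/2}\Delta_0.$$

*Proof of Theorem 2 from Proposition 8.* The upper bound follows from Theorem 1.

Write the middle expression of Theorem 2 as $\rho D$. By Lemma 6, $\mathbb E\delta_\square(H_n(W),W)+n^{-1/2}\lesssim D$. Choose a realization $V$ of $H_n(W)$ with $\delta_\square(V,W)\lesssim D$. Applying Lemma 6 to the difference of $V$ and $W$ under a near-optimal coupling gives $\mathbb E\delta_\square(H_n(V),V)\lesssim D$.

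Every realization of $H_m(V)$ has steps of measure $1/m$. Therefore
$$e_m(W)\le\delta_\square(W,V)+\mathbb E\delta_\square(H_m(V),V).$$
Multiply by $\sqrt{m/n}$ and apply Proposition 7 with sample size $m$. Proposition 8 bounds each of the $O(\log n)$ resulting terms. We obtain $\sqrt{m/n}\,e_m(W)\lesssim(\log n)^{9/2}D$. ∎

The idea for Proposition 8 is to find a statistic of the sample with many independently fluctuating coordinates. We build it from test functions that solve a Lipschitz fixed-point system. This forces all good relabelings together to produce only a short list of approximate values of the statistic.

*Proof of Proposition 8.* Let $\lambda$ be uniform on $[n]$. Let $\hat\mu$ be the empirical measure, so that $H_n(V)$ is equivalent to $(V,\hat\mu)$. Write $\ell=\log n$ and $t=t_m(V)\le1$.

We may assume $t\sqrt m\ge C_0\ell^{7/2}$ for a large constant $C_0$, since otherwise the claim is immediate. In particular, $n$ is large and $t\ge n^{-1/2}$. No other constant below depends on $C_0$.

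**Step 1: many separated sets.** By the minimax theorem, there is a probability measure $\omega$ on $\{\pm1\}^n$ such that
$$\int\mathbb E_{g\sim\omega}|Vg(x)-Vg(x')|\,d\pi\ge t\quad\text{for all }\pi\in\Pi_m.$$
Let $\mathbb H=L^2(\omega)$, with closed unit ball $\mathbb B$. Let $v_0(y)\in\mathbb B$ be the function $g\mapsto g(y)$. Put $F_0=Vv_0$ and $d(x,x')=|F_0(x)-F_0(x')|\le1$. Then $\int d\,d\pi\ge t$ for all $\pi\in\Pi_m$.

Let $r(x)$ be the least radius for which the closed $d$-ball around $x$ has measure at least $1/m$. The function $r$ is $1$-Lipschitz for $d$.

Scan the points in order of increasing $r$. Make $x$ a center unless an earlier center lies within distance $2r(x)$. Then assign every point to a nearest center. Distinct centers satisfy $d(c,c')>2\max(r(c),r(c'))$, so the cell of $c$ contains its ball of radius $r(c)$. Resampling within cells therefore belongs to $\Pi_m$. Every $x$ is within $2r(x)$ of its center, so $t\le4\int r\,d\lambda$.

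Let $s_0>0$ maximize $s\mapsto s\lambda(r\ge s)$. Put $A=\{r\ge s_0\}$ and $\theta=\lambda(A)$. Then
$$\lambda(r\ge s_0/2)\le2\theta,\qquad t/4\le\int r\,d\lambda\le t/8+\theta s_0\log(8/t).$$
With $s=s_0/(20\log_2n)$, it follows that
$$\theta s\gtrsim t/\ell^2,\qquad\theta m\ge\theta^2s^2m\gtrsim C_0^2\ell^3.\tag{8}$$

Now apply the standard ball-growing procedure to $A$. Pick a remaining point $x$. For some integer $0\le i\le\log_2n$, the ball of radius $10(i+1)s$ around $x$ contains at most twice as many remaining points as the ball of radius $10is$. Keep the remaining points of the smaller ball as a cluster, delete those of the larger ball, and repeat.

The clusters are more than $10s$ apart and have total measure at least $\theta/2$. Each has measure below $1/m$, because $10is<s_0$. Merge them into groups $A_1,\dots,A_k$ of measure in $[1/m,2/m)$, discarding a remainder of measure below $1/m$. Then
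$$\theta m/8\le k\le\theta m.$$

For $z\in\mathbb H$, put $d_a(z)=\operatorname{dist}(z,F_0(A_a))$ and $d_*=\min_ad_a$. The sets $\{d_a\le5s\}$ are disjoint. Since $r$ is $1$-Lipschitz, $\lambda(d_*(F_0)\le5s)\le2\theta$.

**Step 2: a fixed-point system.** We use Lasry–Lions regularization [9]. A bounded $1$-Lipschitz function on a Hilbert space is uniformly within $\eta$ of a $1$-Lipschitz function whose gradient is $O(1/\eta)$-Lipschitz.

Apply this with $\eta=s/4$ to the truncated distance functions, and compose with smooth cutoffs. We obtain $\phi_a,\phi_*:\mathbb H\to[0,1]$ such that:

- $\phi_a=1$ on $\{d_a=0\}$ and $\phi_a=0$ on $\{d_a\ge s\}$;
- $\phi_*=1$ on $\{d_*\le3s\}$ and $\phi_*=0$ on $\{d_*\ge4s\}$;
- all gradients have norm $O(1/s)$ and Lipschitz constant $O(1/s^2)$.

Let $v:[n]\to\mathbb B$ maximize
$$\mathcal E(v)=\frac1m\sum_{a=1}^k\big(1-e^{-mp_a(v)}\big)-\frac1{100}\int\phi_*(Vv)\,d\lambda-\frac\theta{100}\int|v|^2d\lambda,$$
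where $p_a(v)=\int\phi_a(Vv)\,d\lambda$. Put $F=Vv$. We have
$$\mathcal E(v)\ge\mathcal E(v_0)\ge(1-e^{-1})\theta/8-3\theta/100\ge\theta/32.$$
The first term of $\mathcal E$ is at most $\theta$, and indices with $p_a<1/(64m)$ contribute at most $\theta/64$ to it. Setting $I=\{a:\lambda(d_a(F)\le s)\ge1/(64m)\}$, we conclude that
$$\lambda(d_*(F)\le3s)\le100\,\theta,\qquad|I|\ge\theta m/64.\tag{9}$$

Let $\Phi=\sum_ae^{-mp_a(v)}\nabla\phi_a-\nabla\phi_*/100$. The $\phi_a$ have disjoint supports, so $\Phi$ has norm $O(1/s)$ and Lipschitz constant $O(1/s^2)$. The first-order condition at the maximizer reads
$$v=\operatorname{Proj}_{\mathbb B}\big(50\,\theta^{-1}V(\Phi\circ F)\big).$$
Rescale $\Phi$ by a factor of order $s$ so that it takes values in $\mathbb B$. This gives $u,v:[n]\to\mathbb B$ and fixed maps $\Phi_1,\Phi_2:\mathbb H\to\mathbb B$ with
$$u=\Phi_1(Vv),\qquad v=\Phi_2(Vu).\tag{10}$$
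Their Lipschitz constants are at most $\Lambda_1=C_1/s$ and $\Lambda_2=C_1/(\theta s)$, respectively.

**Step 3: a short list.** Let $\Delta=C_2\Delta_0$, where $C_2\ge1$ is chosen in Step 4. For a probability measure $\pi$ on $[n]^2$ with second marginal $\lambda$, put
$$V^\pi w(x')=\int V(x',y')w(y)\,d\pi(y,y').$$
Call $\pi$ *good* if $\int|Vw(x)-V^\pi w(x')|\,d\pi(x,x')\le\Delta$ for both $w=u$ and $w=v$.

*Claim.* There is a set $\mathcal F$ of maps $[n]\to\mathbb H$ with $\log|\mathcal F|\lesssim\ell^3/(\theta s^2)$ such that every good $\pi$ has some $\tilde F\in\mathcal F$ with
$$\|V^\pi v-\tilde F\|_\infty\le\gamma:=4\Delta/\sqrt\theta.$$

Suppose we are given $\tilde F$ with $\|V^\pi v-\tilde F\|_\infty\le\eta$. Put $\tilde u=\Phi_1(\tilde F)$ and $h(y,y')=u(y)-\tilde u(y')$. By (10) and goodness,
$$\int|h|\,d\pi\le\alpha:=\Lambda_1(\Delta+\eta).$$
Therefore $V^\pi u-V\tilde u=\int V(\cdot,y')h(y,y')\,d\pi$ is a convex combination of $0$ and the functions
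$$\alpha\,V(\cdot,y')\,\frac{h(y,y')}{|h(y,y')|},\qquad h(y,y')\ne0.$$
There are at most $n^2+1$ of these. They are determined by $\tilde F$ and $\eta$, and they have sup norm at most $\alpha$.

We now use Maurey's empirical method. Average $N$ independent draws from this convex combination. At each point the error has mean at most $\alpha/\sqrt N$ and bounded differences $2\alpha/N$. By McDiarmid's inequality and a union bound over the $n$ points, some such average has sup error at most $3\alpha\sqrt{\ell/N}$.

Take $\kappa=(2\Lambda_1\Lambda_2)^{-1/2}$ and $N=\lceil9\ell/\kappa^2\rceil\lesssim\ell/(\theta s^2)$. Then one of at most $(n^2+1)^N$ candidates approximates $V^\pi u$ within $\kappa\Lambda_1(\Delta+\eta)$.

Repeat the argument with the second equation in (10). At the cost of another factor $(n^2+1)^N$, we approximate $V^\pi v$ within
$$\kappa\Lambda_2\big(\Delta+\kappa\Lambda_1(\Delta+\eta)\big)=\frac\Delta{\sqrt{2\theta}}+\frac{\Delta+\eta}2.$$
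Start from $\tilde F=0$ and $\eta=1$, and perform $\lceil\log_2n\rceil$ rounds. The final error is at most $1/n+\Delta(1+\sqrt{2/\theta})\le\gamma$. The logarithm of the number of candidates is $O(N\ell^2)$. This proves the claim.

**Step 4: the sample is close to the list.** Let $\pi$ be an optimal coupling of $(V,\hat\mu)$ and $(V,\lambda)$. For $w\in\{u,v\}$, put $\hat Vw(x)=\int V(x,y)w(y)\,d\hat\mu(y)$. By (3),
$$\int|\hat Vw(x)-V^\pi w(x')|\,d\pi\le8\,\delta_\square(H_n(V),V).$$
Conditioning on one sample point and taking second moments gives
$$\mathbb E\int|\hat Vw-Vw|\,d\hat\mu\le n^{-1/2}+2/n.$$
Choose $C_2$ large. By Markov's inequality and (9), with probability at least $1/2$ the coupling $\pi$ is good and $\hat\mu(d_*(F)\le3s)\le400\,\theta$. On this event, take $\tilde F$ from the claim.

If $\gamma>s/2$, then $\Delta\gtrsim\theta s$, and (8) finishes the proof. So assume $\gamma\le s/2$. Define
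$$\psi_a=\min(1,(2-d_a/s)_+).$$
These functions are $(1/s)$-Lipschitz and have disjoint supports. We have
$$\sum_a|\psi_a(F(x))-\psi_a(\tilde F(x'))|\le\frac2s\Big(|F(x)-V^\pi v(x')|+\gamma\,1_{\{d_*(F(x))\le3s\}}\Big).$$
When $d_*(F(x))\le3s$, this is the Lipschitz bound. Otherwise the left side is at most $1$, and it vanishes unless $|F(x)-\tilde F(x')|>s$. In that case $|F(x)-V^\pi v(x')|>s/2$.

Integrate against $\pi$. With probability at least $1/2$, some $\tilde F\in\mathcal F$ satisfies
$$\sum_{a\in I}\Big|\int\psi_a(F)\,d\hat\mu-\int\psi_a(\tilde F)\,d\lambda\Big|\lesssim\frac{\Delta+\theta\gamma}s\lesssim\frac\Delta s.\tag{11}$$

**Step 5: anti-concentration.** Let $(N_x)_{x\in[n]}$ be independent Poisson variables of mean $1$. Conditionally on $\sum_xN_x=n$, an event of probability at least $1/(e\sqrt n)$, they have the law of $n\hat\mu$.

Without conditioning, the sums $S_a=\sum_xN_x\psi_a(F(x))$ are independent. For $a\in I$, the variable $S_a$ is the sum of a Poisson variable $Z$ of mean $\zeta\ge n/(64m)\ge1/64$ and an independent variable. Uniformly in real $b$,
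$$\mathbb E(Z-b)^2\ge\zeta,\qquad\mathbb E(Z-b)^4\lesssim\big(\mathbb E(Z-b)^2\big)^2.$$
The Paley–Zygmund inequality gives $\mathbb P(|S_a/n-b|\ge c/\sqrt{nm})\ge c$ for all $b$, with an absolute $c>0$.

Now use Chernoff's bound, (9), and a union bound over $\mathcal F$. The probability that the left side of (11) is at most $c'\theta\sqrt{m/n}$ for some $\tilde F$ is at most
$$|\mathcal F|\,e\sqrt n\,e^{-c'\theta m}.$$
By (8), this is below $1/2$ when $C_0$ is large. Comparing with (11) gives
$$\Delta\gtrsim\theta s\sqrt{m/n}\gtrsim\ell^{-2}\,t\sqrt{m/n}.\qquad∎$$

## 5. The upper bounds in Theorems 3 and 4

The next lemma uses the martingale approach to weak regularity from [4], with control on the sizes of the steps.

**Lemma 9.** Let $1<q\le2$.

(i) Every kernel satisfies $e_m(W)\lesssim_q\|W\|_q/\sqrt{\log 2m}$.

(ii) Let $W$ be a step kernel. Let $L_m$ be the union of its steps of measure below $1/m$, and let $\theta_m$ be the measure of $L_m$. Then
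$$e_m(W)\lesssim_q\frac{\theta_m^{1-1/q}\,\|W1_{L_m\times[0,1]}\|_q}{\sqrt{\log(2+m\theta_m)}}+\frac{\|W\|_1}m.$$

*Proof.* Let $E_P$ denote averaging over $P$ in the first variable. We first show that every $R\in L^q([0,1]^2)$ and every $N\ge1$ admit a partition $P$ into $N$ equal parts with
$$\|R-E_PR\|_*\lesssim_q\|R\|_q/\sqrt{\log2N}.\tag{12}$$
This is trivial for $N<4$. Otherwise let $r=\lfloor\frac12\log_2N\rfloor$.

Start from the trivial partition $P_0$. Obtain $P_{i+1}$ by splitting each cell of $P_i$ according to a $\pm1$-valued test function that witnesses at least half of $\|R-E_{P_i}R\|_*$. The martingale differences $d_i=E_{P_{i+1}}R-E_{P_i}R$ then satisfy $\|d_i\|_q\ge\frac12\|R-E_{P_i}R\|_*$.

The Ricard–Xu inequality [12] gives $(q-1)\sum_i\|d_i\|_q^2\le\|R\|_q^2$. Hence some $i<r$ has $\|R-E_{P_i}R\|_*\lesssim_q\|R\|_q/\sqrt r$.

Place the cells of $P_i$ side by side and cut them into $N$ equal parts, forming $P$. The parts that meet more than one cell have total measure at most $N^{-1/2}$. Setting $E_{P_i}R$ to zero on those parts changes it by at most $N^{-(1-1/q)/2}\|R\|_q$ in $L^1$. The result is fixed by $E_P$, so (12) follows as in (2).

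For symmetric $W$, we have $\|W-W_P\|_*\le2\|W-E_PW\|_*$. This proves (i).

For (ii), first suppose $m\theta_m\ge1$. Apply (12) on $L_m\times[0,1]$ with normalized measure and $N=\lfloor m\theta_m\rfloor$. Keep the steps outside $L_m$ as cells. Rescaling gives the first term of (ii).

Now suppose $m\theta_m<1$ and $m\ge2$. Distribute $L_m$ among the other steps in proportion to their measures, keeping their values. The $L^1$ error is at most
$$2\|W1_{L_m\times[0,1]}\|_1+2\theta_m(1-\theta_m)^{-2}\|W\|_1,$$
and Hölder's inequality gives (ii). The case $m=1$ is trivial. ∎

Theorem 1 and Lemma 9(i) give **the upper bound in Theorem 3**.

**Proof of Corollary 5.** We may assume that $\|W\|_p=1$ and that $n$ is large. Let $K=\sqrt n/\log^2n$ and $W'=W1_{|W|\le K}$. Theorem 1 and Lemma 9(i) give
$$\mathbb E\delta_\square(H_n(W'),W')\lesssim_p(\log n)^{-1/2}.$$
Also $\mathbb E\|H_n(W-W')\|_1\le\|W-W'\|_1\le K^{1-p}$. This proves the bound in expectation.

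By McDiarmid's inequality, $\delta_\square(H_n(W'),W')$ exceeds its mean by $(\log n)^{-1/2}$ with probability at most $e^{-c\log^3n}$. By Markov's inequality, $\|H_n(W-W')\|_1>(\log n)^{-1/2}$ with probability at most $K^{1-p}\sqrt{\log n}$. ∎

**Proof of Theorem 4(a).** By (2) and the Lipschitz property of $\Gamma_n$, it suffices to show that a $k$-step graphon $f$ with $\rho=\|f\|_1>0$ satisfies
$$\sum_m\sqrt m\,e_m(f)\lesssim\|f\|_2\sqrt{k/\log k}+\sqrt\rho.$$

For $m<1/\rho$, use $e_m\le\rho$. For $m>k^2/\rho$, Lemma 9(ii) and $f\le1$ give $e_m\lesssim k/m$. Both ranges contribute $O(\sqrt\rho)$. So does the sum of the terms $\rho/m$ from Lemma 9(ii).

Only $O(\log k)$ values of $m$ remain. Put $\kappa_m=m\theta_m$. By Lemma 9(ii) with $q=2$, those with $\kappa_m\le\sqrt k$ contribute $O(k^{1/4}\log k)\|f\|_2$, which is small enough.

For those with $\kappa_m>\sqrt k$, take $q=3/2$. By Hölder's inequality, their contribution is
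$$\lesssim\frac1{\sqrt{\log k}}\Big(\sum_m\kappa_m\Big)^{1/3}\Big(\sum_mm^{1/4}\|f1_{L_m\times[0,1]}\|_{3/2}^{3/2}\Big)^{2/3}.\tag{13}$$
Let step $a$ have measure $\lambda_a>0$, and let $r_a=\|f(x,\cdot)\|_2$ for $x$ in that step. The first sum in (13) is $\sum_a\lambda_a\sum_{m<1/\lambda_a}m\le2k$. The second is at most
$$\sum_a\lambda_ar_a^{3/2}\sum_{m<1/\lambda_a}m^{1/4}\lesssim\sum_a(\lambda_ar_a^2)^{3/4}\le k^{1/4}\|f\|_2^{3/2}.$$
So (13) is $\lesssim\|f\|_2\sqrt{k/\log k}$. ∎

**Upper bound in Theorem 4(b).** By Lemma 9(i), the terms $m<k$ of $\Gamma_n(f)$ sum to $\lesssim_p\rho\sqrt{k/(n\log k)}$.

For $k\le m\le n$, put $x=k/m$. We have $m\theta_m\le k$ and $\|f1_{L_m\times[0,1]}\|_p\le\min(\rho,x^{1/p})$. Also, for $0\le\kappa\le k$,
$$\frac{\kappa^{1-1/p}}{\sqrt{\log(2+\kappa)}}\lesssim_p\frac{k^{1-1/p}}{\sqrt{\log k}}.$$
Lemma 9(ii) therefore gives
$$\sqrt{m/n}\;e_m(f)\lesssim_p\sqrt{\frac k{n\log k}}\,\min\big(\rho x^{1/2-1/p},x^{1/2}\big)+\frac{\rho}{\sqrt{mn}}.$$
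On $[k/n,1]$, the minimum peaks at $x=\max(k/n,\rho^p)$. Along dyadic $m$ it decays geometrically on either side of the peak. Summing proves the bound. ∎

## 6. Minimax lower bounds

As in [8], we perturb the weights of many small steps that are distinguished by a few large ones. We do so at many scales at once, and we handle relabelings by counting decoding maps.

### 6.1 A general bound

Fix the following data.

- A number $0<\theta\le1/2$ and a finite nonempty set $\mathcal J$ of integers at least $7$. Its maximum $L$ satisfies $2^L\le\theta n$.
- Numbers $\beta_j>0$ for $j\in\mathcal J$, with $\beta_l\le\beta_j/2$ whenever $l>j$.
- The set $X=\{0,1\}^L$, and a finite set $Y$ with a measure $\nu$ of total mass $1-\theta$.
- A symmetric function $K:(X\sqcup Y)^2\to[0,1]$ that is constant on $X^2$.

Write $x|_j$ for the first $j$ bits of $x$. Let $\mathcal M$ be the set of probability measures on $X\sqcup Y$ that equal $\nu$ on $Y$ and give each point of $X$ a mass in $[\frac12\theta2^{-L},\frac32\theta2^{-L}]$.

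**Proposition 10.** Suppose there are sets $Y_j,Z_j\subset Y$, for $j\in\mathcal J$, such that:

(A) The vectors $F_j(x)=(\nu(y)K(x,y))_{y\in Y_j}$ satisfy $|F_j(x)-F_j(x')|\ge\beta_j$ in Euclidean norm whenever $x,x'\in X$ and $x|_j\ne x'|_j$.

(B) $\int K(x,\cdot)\,d\mu-\int K(y,\cdot)\,d\mu'\ge\max_j\beta_j$ for all $x\in X$, $y\in Y$ and $\mu,\mu'\in\mathcal M$.

(C) $\nu(Y\setminus Z_j)\le\beta_j/8$, and $D_j=|Y_j|(|Z_j|+1)$ satisfies $D_j\log(1+8D_j/\beta_j)\le2^j/32$.

Then, for $0<h\le1$,
$$R_n(\{(hK,\mu):\mu\in\mathcal M\})\gtrsim h\sum_{j\in\mathcal J}\beta_j\sqrt{\theta2^j/n}.$$

*Proof.* Put $N_j=2^{j-1}$ and $\tau_j=\frac1{16}\sqrt{2^j/(\theta n)}$, so that $\sum_j\tau_j\le1/2$. For sign vectors $\sigma_j:\{0,1\}^{j-1}\to\{\pm1\}$, define $\mu_\sigma\in\mathcal M$ by
$$\mu_\sigma(x)=\theta2^{-L}\Big(1+\sum_{j\in\mathcal J}\tau_j\,\sigma_j(x|_{j-1})(-1)^{x_j}\Big),\qquad x\in X.$$
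Let $[w]$ be the set of points of $X$ with prefix $w$. For $w\in\{0,1\}^{j-1}$,
$$\mu_\sigma[w0]-\mu_\sigma[w1]=\theta\tau_j\sigma_j(w)/N_j.\tag{14}$$

*Decoding a coupling.* Let $(z,z')\sim\pi$ be any coupling of $\mu_\sigma$ and $\mu_{\sigma'}$. Let $\Delta$ be the $\|\cdot\|_*$ norm of the difference of the two copies of $K$ under $\pi$.

Let $B$ be the event that exactly one of $z,z'$ lies in $X$. Taking the second test function equal to $1$ and using (B) gives $\sum_j\beta_j\pi(B)\le2\Delta$.

For $x\in X$, put
$$F_j^\pi(x)=\Big(\sum_{y'\in X\sqcup Y}\pi(y,y')K(x,y')\Big)_{y\in Y_j}.$$
Now take the second test function to be $(y,y')\mapsto\varepsilon_y1_{y\in Y}$, with independent random signs $\varepsilon_y$. Khintchine's inequality $\mathbb E|\sum\varepsilon_yc_y|\ge|c|/\sqrt2$ gives
$$\int_{X\times X}\max_j|F_j(z)-F_j^\pi(z')|\,d\pi\le\sqrt2\,\Delta.\tag{15}$$

In $F_j^\pi$, drop the terms with $y'\in Y\setminus Z_j$. What remains depends only on the $D_j$ numbers $\pi(y,X)$ and $\pi(y,y')$, where $y\in Y_j$ and $y'\in Z_j$. Round these down to multiples of $\beta_j/(8D_j)$. By (C), the resulting map $\tilde F_j$ is uniformly within $\beta_j/4$ of $F_j^\pi$.

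Define $\varphi_j(x')=x|_j$, where $x$ minimizes $|F_j(x)-\tilde F_j(x')|$ under a fixed tie-breaking rule. By (C), $\varphi_j$ belongs to a fixed set $\mathcal D_j$ of at most $e^{N_j/16}$ maps $X\to\{0,1\}^j$.

Let $B_j$ be the event that $z,z'\in X$ and $\varphi_j(z')\ne z|_j$. On $B_j$, condition (A) gives $|F_j(z)-\tilde F_j(z')|\ge\beta_j/2$, and hence $|F_j(z)-F_j^\pi(z')|\ge\beta_j/4$. Any sum of distinct $\beta_j$ is at most twice its largest term. So (15) yields
$$\sum_j\beta_j\,\pi(B\cup B_j)\le(2+8\sqrt2)\Delta.\tag{16}$$

For $\varphi\in\mathcal D_j$, form the sign vector
$$w\mapsto\operatorname{sign}\big(\mu_{\sigma'}(\varphi^{-1}(w0))-\mu_{\sigma'}(\varphi^{-1}(w1))\big),$$
with $\operatorname{sign}0=1$. These vectors form a list $\mathcal L_j(\sigma')$ of size at most $e^{N_j/16}$. By the coupling,
$$\sum_{w\in\{0,1\}^j}\big|\mu_\sigma[w]-\mu_{\sigma'}(\varphi_j^{-1}(w))\big|\le2\pi(B\cup B_j).$$
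If $\sigma_j$ has Hamming distance more than $N_j/4$ from the list, then (14) gives $\pi(B\cup B_j)\ge\theta\tau_j/8$. Combining this with (16),
$$\delta_\square((K,\mu_\sigma),(K,\mu_{\sigma'}))\gtrsim\theta\sum_j\beta_j\tau_j\,1\{\operatorname{dist}(\sigma_j,\mathcal L_j(\sigma'))>N_j/4\}.\tag{17}$$

*Information bound.* Draw $\sigma$ uniformly. Replace any estimator by a nearest kernel of the form $(hK,\mu_{\hat\sigma})$. This at most doubles its loss.

Fix $j$. Let $\mathbb P$ be the joint law of $\sigma$ and the graph. Let $\mathbb Q$ be their joint law when the $j$-th summand is deleted from $\mu_\sigma$. Reveal the latent points and bound their Kullback–Leibler divergence by the $\chi^2$ divergence. This gives
$$\mathrm{KL}(\mathbb P\|\mathbb Q)\le2n\theta\tau_j^2=N_j/64.$$

Under $\mathbb Q$, the vector $\sigma_j$ is independent of $\hat\sigma$. By Hoeffding's inequality, the event $E=\{\operatorname{dist}(\sigma_j,\mathcal L_j(\hat\sigma))\le N_j/4\}$ has $\mathbb Q(E)\le e^{N_j/16}e^{-N_j/8}$. Fano's inequality, in the form
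$$\mathbb P(E)\log(1/\mathbb Q(E))\le\mathrm{KL}(\mathbb P\|\mathbb Q)+\log2,$$
gives $\mathbb P(E)\le1/2$, because $N_j\ge64$. Taking expectations in (17) finishes the proof. ∎

### 6.2 Kernels from linear codes

For large $j$, there are distinct $u_{j,1},\dots,u_{j,8j}\in\mathbb F_2^j$ such that every nonzero $w\in\mathbb F_2^j$ has $\langle u_{j,i},w\rangle=1$ for at least $2j$ indices $i$. Indeed, a random choice fails with probability at most $2^je^{-j}+32j^22^{-j}$.

Suppose that $\min\mathcal J$ exceeds a sufficiently large absolute constant. Suppose also that, for all $j\in\mathcal J$,
$$\sum_{l\in\mathcal J}\sqrt{32l}\,\beta_l\le\frac14,\qquad\sum_{l\in\mathcal J,\ l>2j}\sqrt{32l}\,\beta_l\le\frac{\beta_j}8,\qquad\beta_j\ge\sqrt{2j}\,2^{-j}.\tag{18}$$

Let $Y_j=\{j\}\times[8j]$, and give each of its points mass $\beta_j/\sqrt{2j}$. Let $Y$ consist of these sets and one further point $*$. That point carries the remaining mass, which is at least $1/4$. Define
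$$K=1\text{ on }X^2,\quad K=0\text{ on }Y^2,\quad K(x,*)=\tfrac12,\quad K(x,(j,i))=\langle u_{j,i},x|_j\rangle\in\{0,1\}.$$

Condition (A) follows from the choice of the code. Degrees on $X$ are at least $\theta+1/8$, and degrees on $Y$ are at most $\theta$. This gives (B). Condition (C) holds with $Z_j=\{*\}\cup\bigcup_{l\le2j}Y_l$, by (18) and because $D_j=O(j^3)$. So Proposition 10 applies.

### 6.3 Completion of the proofs

**The term $\sqrt{\rho/n}$.** We recall the two-point argument used in [8]. Compare $f_0=\rho/2$ with
$$f_1(x,y)=\tfrac\rho2(1+\epsilon s(x)s(y)),$$
where $s=\pm1$ on the two halves of $[0,1]$ and $\epsilon=1/(2\sqrt{\rho n})$. Both graphons belong to the classes in Theorems 3 and 4(b). Their cut distance is $\rho\epsilon/8$.

With $\gamma=\rho\epsilon^2/(2-\rho)\le1/(4n)$ and independent signs $\varepsilon_i$, the two graph laws satisfy
$$1+\chi^2=\mathbb E\prod_{i<l}(1+\gamma\varepsilon_i\varepsilon_l)\le\mathbb Ee^{\gamma(\sum_i\varepsilon_i)^2/2}\le(1-\gamma n)^{-1/2}\le2/\sqrt3.$$
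Le Cam's two-point method [14, Theorem 2.2] gives risk $\gtrsim\sqrt{\rho/n}$.

**Lower bound in Theorem 3.** For $0\le j<\lfloor\log_2n\rfloor$, put $b_j=\min(a_{j+1},(j+1)^{-1/2})$, and let $S=\sum_j2^{j/2}b_j$. We need the bound $\rho S/\sqrt n$. By the previous paragraph, we may assume that $S$ exceeds a large constant.

Select the largest $j$ with $b_j>0$. After selecting $j$, select the largest $j'<j$ with $b_{j'}\ge2b_j$, and continue while possible. The indices in $(j',j]$ contribute at most $7\cdot2^{j/2}b_j$ to $S$. The same bound holds for all indices up to $j$ when $j$ is the last one selected. So the selected terms sum to at least $S/7$.

Discard the selected $j$ with $2^{j/2}b_j<S/(28(j+1)^2)$. The remaining set $\mathcal J$ satisfies
$$\sum_{j\in\mathcal J}2^{j/2}b_j\ge\frac S{14},\qquad\frac{S2^{-j/2}}{28(j+1)^2}\le b_j\le S2^{-j/2}\quad(j\in\mathcal J).\tag{19}$$
Since $b_j\le1$, the index $j_0=\min\mathcal J$ is large when $S$ is large. By (19), every $j\in\mathcal J$ satisfies
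$$\sum_{l\in\mathcal J,\ l>2j}\sqrt l\,b_l\lesssim j^{5/2}2^{-j/2}b_j.$$
In particular, $\sum_{l\in\mathcal J}\sqrt l\,b_l\le2\sqrt{2j_0}\,b_{j_0}+b_{j_0}\le4$. Hence $\beta_j=b_j/100$ satisfies (18). Proposition 10, with $\theta=1/2$ and $h=\rho$, gives risk $\gtrsim\rho S/\sqrt n$.

It remains to check that $(K,\mu)\in\mathcal A$ for $\mu\in\mathcal M$. Fix $l\ge1$. For every $j\in\mathcal J$ with $j\ge l-1$, replace $K$ by $1/2$ on $X\times Y_j$ and on its transpose.

If no level is retained, the resulting kernel has two steps of measure $1/2$. Otherwise its steps are the retained points of $Y$, the rest of $Y$, and the prefix sets of the largest retained length. All of these have measure at least $2^{-l}$.

The $8j$ characters $(-1)^{\langle u_{j,i},x|_j\rangle}$ are orthonormal for the uniform measure on $X$, and $\mu(x)\le2^{-L}$. By Cauchy–Schwarz, the change at level $j$ has cut norm at most $(\beta_j/\sqrt{2j})\sqrt{8j}=2\beta_j$. Therefore
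$$e_{2^l}(K,\mu)\le2\sum_{j\in\mathcal J,\ j\ge l-1}\beta_j\le a_l.\qquad∎$$

**Lower bound in Theorem 4(b).** Put
$$\vartheta=\max(k/n,\rho^p),\qquad\theta=\vartheta/2,\qquad h=\rho\vartheta^{-1/p}\le1.$$
We need the bound $h\sqrt{\theta k/(n\log k)}$.

For large $k$, use §6.2 with the single level $j=\lfloor\log_2k\rfloor-1$ and $\beta_j=1/(100\sqrt j)$. Then $2^j\le\theta n$, and there are $2^j+8j+1\le k$ steps. Since $K$ vanishes on $Y^2$, we have $\|hK\|_p\le h(2\theta)^{1/p}=\rho$. Proposition 10 gives the bound.

For bounded $k$, take the graphon that equals $h$ when at least one argument lies in a given set, and $0$ otherwise. Compare the cases where this set has measure $\theta$ and $\theta'=\theta-\frac14\sqrt{\theta/n}$. Note that $\theta n\ge1$, so $\theta'>0$.

The Kullback–Leibler divergence of the latent samples is at most $n(\theta-\theta')^2/(\theta(1-\theta))\le1/8$. The edge densities differ by at least $h(\theta-\theta')$, and so the cut distance is at least as large. Le Cam's method gives risk $\gtrsim h\sqrt{\theta/n}$. ∎

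**Proof of Theorem 4(c).** Let $N=2^r$ be large. Take $\mathcal J=\{3r\}$ and $\theta=1/2$, and identify $X$ with $[N]^3$. Let $Y=[3]\times[N]$, with mass $1/(6N)$ at each point. Set
$$K=2/N\text{ on }X^2,\qquad K=0\text{ on }Y^2,\qquad K(x,(i,a))=1_{\{x_i=a\}}.$$
For every $\mu\in\mathcal M$, this graphon has $k=N^3+3N$ steps, each of measure at least $1/(4k)$. Its $L^1$ norm is $\rho=1/N$.

Take $Y_{3r}=Z_{3r}=Y$ and $\beta_{3r}=1/(6N)$. Condition (A) is immediate. Degrees on $X$ equal $3/(2N)$, and degrees on $Y$ are at most $3/(4N)$, which gives (B). Condition (C) holds because $N^2\log N=o(N^3)$.

Proposition 10 with $h=1$ gives risk $\gtrsim N^{-1}\sqrt{N^3/n}\asymp\rho\sqrt{k/n}$. ∎
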